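\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fp}{fp}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ta}{\tilde a}
\newcommand{\tih}{\tilde h}
\newcommand{\te}{\tilde\eta}

\title[Steklov spectral geometry in odd dimensions]{Steklov Spectral Geometry in Odd Dimensions: Residue invariants and isospectral compactness in a conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove compactness theorems for Steklov isospectral metrics in every odd dimension $n\ge3$. On a Euclidean domain bounded by finitely many round spheres, any isospectral family of scalar-flat conformal metrics is compact in the $C^\infty$ topology, modulo M\"obius transformations in the case of the ball. No curvature or Sobolev bound is assumed. On an arbitrary compact manifold with boundary the same holds once the conformal factors are bounded below, and in dimension three this hypothesis can be replaced by an inequality between two heat invariants. Isospectral boundary potentials always form a compact set. The proofs use the Guillemin--Wodzicki residues of powers of the Dirichlet-to-Neumann operator, the second of which contains a coercive quadratic form in the conformal factor.
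\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n$, with smooth nonempty boundary $\Sigma$ and outward unit normal $\nu$. The Steklov problem
\[
\Delta_g f=0\ \text{ in }M,\qquad \partial_\nu f=\sigma f\ \text{ on }\Sigma
\]
has eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\to\infty$. They form the spectrum of the \emph{Dirichlet-to-Neumann} (DtN) operator $\Lambda_gf=\partial_\nu(\mathcal Hf)$, where $\mathcal H$ is harmonic extension. This is a classical pseudodifferential operator on $\Sigma$ with principal symbol $|\xi|$ \cite{LU}.

The Steklov spectrum does not determine the geometry, even for strictly convex planar domains \cite{HST}. One therefore asks whether it confines the geometry to a compact set; see \cite[Section 8.2]{CGGS}. For simply connected planar domains this was shown by Edward \cite{Ed} in a Sobolev topology, and by Jollivet and Sharafutdinov \cite{JS} in $C^\infty$. Jin and Wang treated flat annular surfaces \cite{JW1}, and then flat genus-zero surfaces in a fixed conformal class and all smooth planar domains \cite{JW2}. These proofs rest on formulas for the spectral zeta function that are special to a one-dimensional boundary. Published results in higher dimensions mostly concern particular manifolds, such as balls \cite{PS,Sp,WY}, or boundary determination \cite{Fl}.

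For the Laplacian, the model result beyond surfaces is the compactness of isospectral conformal metrics in dimension three, due to Brooks, Perry and Yang \cite{BPY} and Chang and Yang \cite{CY}. The four-dimensional theorems of \cite{LW,Xu} need extra curvature hypotheses. For Schr\"odinger potentials, Br\"uning \cite{Br} proved compactness up to dimension three, and Donnelly \cite{Do} reached dimension nine for nonnegative potentials. These restrictions have a common cause. In high dimensions, a heat invariant with enough derivatives to control the geometry also contains nonlinear terms that cannot be absorbed.

We show that for the DtN operator this difficulty can be overcome in every odd dimension. As for flat surfaces, the conformal factor in the interior is determined by its boundary values.

\begin{definition}
Let $n\ge3$. For a positive harmonic function $u\in C^\infty(M)$, put $g_u=u^{4/(n-2)}g$. A family of such metrics is \emph{compact in the $C^\infty$ topology} if every sequence in it has a subsequence along which $u$ converges in $C^\infty(M)$ to a positive function.
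\end{definition}

If $g$ is scalar-flat, the $g_u$ are exactly the scalar-flat metrics conformal to $g$. By the min--max principle, a limit of isospectral metrics has the same spectrum.

By Koebe's theorem, every genus-zero surface is conformal to a domain bounded by circles. Our first result is thus the higher-dimensional form of the fixed-conformal-class compactness theorems in \cite{JS,JW1,JW2}.

\begin{theorem}\label{main}
Let $n\ge3$ be odd, and let $\Omega\subset\R^n$ be a compact domain bounded by $b\ge1$ disjoint round spheres. Any Steklov isospectral family of scalar-flat metrics on $\Omega$ conformal to the Euclidean metric is compact in the $C^\infty$ topology. When $b=1$, each metric is first pulled back by a suitable M\"obius transformation of the ball.
\end{theorem}

The case $b=2$ is the conformal class of a cylinder $S^{n-1}\times[0,l]$. For a general manifold, we show that compactness can fail only if $\min u$ tends to zero.

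\begin{theorem}\label{general}
Let $n\ge3$ be odd, let $(M,g)$ be arbitrary, and let $\delta>0$. Any Steklov isospectral family of metrics $g_u$ with $u\ge\delta$ is compact in the $C^\infty$ topology.
\end{theorem}

In dimension three the lower bound can often be read off from the spectrum. Let $H$ be the average of the principal curvatures of the boundary. The boundary area and $\int_\Sigma H$ are spectral invariants \cite{PS}.

\begin{theorem}\label{three}
Let $n=3$ and let $(M,g)$ be arbitrary. Any Steklov isospectral family of metrics $g_u$ whose members satisfy
\[
\int_\Sigma H\,dS<\sqrt{4\pi\operatorname{Area}(\Sigma)}
\]
is compact in the $C^\infty$ topology.
\end{theorem}

Euclidean balls give equality here. Our last result is a Steklov version of Br\"uning's theorem.

\begin{theorem}\label{potential}
Let $n\ge3$ be odd and let $(M,g)$ be arbitrary. The real potentials $W\in C^\infty(\Sigma)$ for which $\Lambda_g+W$ has a given spectrum form a compact subset of $C^\infty(\Sigma)$.
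\end{theorem}

Our main tools are the residues $\Res\Lambda_{g_u}^m$. Wang and Yun \cite{WY} computed the first two in dimension three and used them to characterize geodesic balls. The operator $\Lambda_{g_u}$ is conjugate to $a\Lambda_g-h$ for two functions $a,h$ on $\Sigma$, so its $m$-th residue is a polynomial of degree $m$ in $(a,h)$ \emph{whatever the dimension}. In particular $\Res\Lambda_{g_u}^2$ involves $n+1$ derivatives but is only quadratic, and it controls $a$ in $H^{(n+1)/2}(\Sigma)$. The residues thus play the role of the planar zeta invariants of \cite{Ed,MS,JS}. Producing a conformally covariant differential operator from a bilinear residue is an idea of Connes \cite{Co}. The passage from the first bound to all higher ones is the interpolation argument familiar from \cite{Br,OPS}.

Two further arguments are needed. A capacity estimate based on $\sigma_1$ bounds $a$ from below. For Theorem \ref{main} we must also exclude boundary components that shrink to points. Small round holes are invisible to the residues $\Res\Lambda^m$, $m\ge1$, and we detect them through the value of the zeta function at $-1$.

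The method does not reach even $n$, where the leading quadratic terms of the residues vanish. We also leave open whether the lower bound in Theorem \ref{general} can be removed, modulo diffeomorphisms, in every conformal class.

Section \ref{sec:res} studies the residues on an arbitrary manifold. Section \ref{sec:gen} proves Theorems \ref{general}--\ref{potential}. Section \ref{sec:sph} contains exact computations on the round sphere, and Section \ref{sec:main} proves Theorem \ref{main}.

\section{Residue invariants of the DtN operator}\label{sec:res}

Throughout, $d=n-1\ge2$ is even, and
\[
\beta=\frac{d-1}2,\qquad s=\frac d2+1,\qquad \eps=(-1)^s .
\]
The letters $c,C$ denote positive constants that are uniform over the family considered, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Conformal change and the heat trace}
Write $\Lambda=\Lambda_g$. For harmonic $u$ we have $\operatorname{div}(u^2\nabla f)=u\Delta(uf)$, so $f$ is $g_u$-harmonic exactly when $uf$ is $g$-harmonic. Hence
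\begin{equation}\label{conj}
u\Lambda_{g_u}u^{-1}=a\Lambda-h,\qquad a=u^{-1/\beta}|_\Sigma,\quad h=a^{1+\beta}\Lambda u .
\end{equation}
The boundary measure of $g_u$ is $d\mu=a^{-d}dS$, and its Dirichlet energy is $\int_Mu^2|\nabla f|^2$.

More generally, let $P$ be a self-adjoint classical pseudodifferential operator on $\Sigma$ with principal symbol $|\xi|$. Let $A=aP-h$, where $a>0$ and $h$ are arbitrary smooth real functions. As $t\to0^+$,
\begin{equation}\label{heat}
\Tr e^{-tA}\sim\sum_{j\ge0}c_j(A)t^{j-d}+\sum_{m\ge1}\frac{(-1)^{m+1}}{m!}Z_m(a,h)\,t^m\log t,
\end{equation}
where $Z_m(a,h):=\Res A^m$; see \cite{DG,Wo} and \cite[Section 2]{WY}. The Guillemin--Wodzicki residue $\Res$ is the integral of the density $(2\pi)^{-d}\int_{|\xi|=1}\sigma_{-d}(x,\xi)$. It is a trace, and it vanishes on smoothing operators and on differential operators.

Every coefficient in \eqref{heat} is a spectral invariant. In particular so is $V:=\mu(\Sigma)$, which is a fixed multiple of $c_0$.

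\subsection{Monomials}
Put $v=(da,h)$. By a \emph{monomial} we mean an expression
\begin{equation}\label{mono}
\int \chi(x)\,a^j\prod_{i=1}^r\partial^{\gamma_i}v_i\,dx ,
\end{equation}
where $\chi$ is smooth and compactly supported in a chart, $j\in\mathbb Z$, $r\ge0$, and each $v_i$ is a component of $v$. Its \emph{weight} is $\sum_i(|\gamma_i|+1)$.

\begin{lemma}\label{ibp}
A monomial of weight at most $2N$ is a sum of monomials of no greater weight in which all $|\gamma_i|\le N-1$. The degrees of homogeneity in $a$ and in $h$ are unchanged.
\end{lemma}

\begin{proof}
If $|\gamma_1|\ge N$, integrate by parts until $|\gamma_1|=N-1$. A derivative falling on $\chi$ lowers the weight, and one falling elsewhere preserves it. The other factors then have total weight at most $N$.
\end{proof}

\subsection{The leading term of $Z_m$}
We first compute on a flat torus, with $|D|=\sqrt{-\Delta}$. What matters is that the sign below does not depend on $i$ and $j$.

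\begin{lemma}\label{flat}
The residue density of $f_1|D|\cdots f_k|D|$ vanishes for odd $k$. If $i,j\ge0$ are even, then $\Res(f_1|D|^jf_2|D|^i)=0$. If $i,j\ge1$ are odd, then
\[
\Res(f_1|D|^jf_2|D|^i)=\kappa_{ij}\int f_1(-\Delta)^{(d+i+j)/2}f_2\,dx,\qquad \eps\kappa_{ij}>0 .
\]
\end{lemma}

\begin{proof}
Each term of degree $-d$ in the symbol of $f_1|D|\cdots f_k|D|$ is a product of derivatives of $|\xi|$ of total order $d+k$. It is odd in $\xi$ when $k$ is odd. In the second assertion the operator is differential.

In the third, let $2p=d+i+j$. The symbol of degree $-d$ is
\[
f_1|\xi|^i\sum_{|\alpha|=2p}\frac1{\alpha!}\,\partial_\xi^\alpha|\xi|^j\,D^\alpha f_2 .
\]
The average of $\sum_{|\alpha|=2p}\zeta^\alpha\partial_\xi^\alpha|\xi|^j/\alpha!$ over $|\xi|=1$ is a multiple of $|\zeta|^{2p}$, by rotation invariance. To find the multiple, average over $|\zeta|=1$ first. By Pizzetti's formula, the result is a positive constant times
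\[
\Delta^p|\xi|^j\big|_{|\xi|=1}=\prod_{k=0}^{p-1}(j-2k)(j+d-2-2k).
\]
All factors are odd, hence nonzero. Exactly $(d+i-1)/2$ of the numbers $j-2k$ and $(i+1)/2$ of the numbers $j+d-2-2k$ are negative. The sign is therefore $(-1)^{d/2+i}=\eps$.
\end{proof}

\begin{proposition}\label{lead}
Let $m\ge2$ be even and $N=(d+m)/2$. For all real $a,h\in C^\infty(\Sigma)$,
\[
\eps Z_m(a,h)=\int_\Sigma a^{m-2}\big(\kappa_m|\nabla^Na|^2+\kappa_m'|\nabla^{N-1}h|^2\big)\,dS+\mathcal R_m(a,h).
\]
Here $\kappa_m>0$, and $\kappa_m'>0$ if $m\ge4$. The remainder $\mathcal R_m$ is a finite sum of monomials of degree $m$ in $(a,h)$, with $j\ge0$, $|\gamma_i|\le N-1$ and $\sum_i|\gamma_i|\le2N-3$.
\end{proposition}

\begin{proof}
Expand $(aP-h)^m$. By cyclicity, a word with $k$ factors $P$ contributes $\pm\Res(f_1P\cdots f_kP)$, where $f_i=ah^{m_i}$ and $\sum m_i=m-k$. Use a partition of unity and the composition formula. In a chart, the residue density is a sum of products of derivatives of the $f_i$ of total order at most $d+k$. At a point $x$, the terms of order exactly $d+k$ are those of the operator $|D|$ for the constant metric $g(x)$. Thus $Z_m$ is a sum of monomials of weight at most $d+m=2N$.

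Apply Lemma \ref{ibp}. A resulting monomial with $\sum|\gamma_i|\ge2N-2$ must have $r=2$, $|\gamma_1|=|\gamma_2|=N-1$ and $j=m-2$. Call these monomials principal; the others are remainders. Integration by parts exchanges derivatives between the two factors of a principal monomial, at the cost of remainders. So, modulo remainders, the principal part depends only on its symbol as a quadratic form.

In all these integrations by parts, a derivative of a coefficient lowers the weight. The symbol at $x$ may therefore be computed with frozen coefficients, that is, for $P=|D|$ on a flat torus. There every monomial has weight $2N$, so the remainders have $r\ge3$. The symbol is then that of the quadratic Taylor term of $Z_m(1+f,h)$ at $f=h=0$. Its mixed terms contain $m-1$ factors $|D|$ and vanish by Lemma \ref{flat}. The other terms are
\[
\frac m2\sum_{j=1}^{m-1}\Res(f|D|^jf|D|^{m-j})+\frac m2\sum_{j=0}^{m-2}\Res(h|D|^jh|D|^{m-2-j}).
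\]
By Lemma \ref{flat}, this is $\eps\int(\kappa_m|\nabla^Nf|^2+\kappa'_m|\nabla^{N-1}h|^2)$ with the stated signs.
\end{proof}

Let $Q(f_1,f_2)=\Res(f_1Pf_2P)$, and let $\varrho\,dS$ be the residue density of $P$. Then
\begin{equation}\label{Z2}
Z_2(a,h)=Q(a,a)-2\int_\Sigma ah\varrho\,dS .
\end{equation}
The case $m=2$, $h=0$ of Proposition \ref{lead}, together with interpolation, gives
\begin{equation}\label{garding}
|Q(f_1,f_2)|\le C\|f_1\|_{H^s}\|f_2\|_{H^s},\qquad \eps Q(f,f)\ge c\|f\|_{H^s}^2-C\|f\|_{L^1}^2 .
\end{equation}

\begin{corollary}\label{boot}
Let $m\ge4$ be even and $N=(d+m)/2$. On any family of pairs $(a,h)$ with $a\asymp1$ and with $v$ bounded in $L^p$ for every $p<\infty$,
\[
\eps Z_m(a,h)\ge c\|v\|_{H^{N-1}}^2-C .
\]
\end{corollary}

\begin{proof}
Take a monomial of $\mathcal R_m$ and put $\theta_i=|\gamma_i|/(N-1)$. Then $\theta_i\le1$ and $\Theta:=\sum\theta_i<2$. The Gagliardo--Nirenberg inequality gives
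\[
\|\partial^{\gamma_i}v\|_{L^{q_i}}\le C\|v\|_{H^{N-1}}^{\theta_i}\|v\|_{L^p}^{1-\theta_i},\qquad \frac1{q_i}=\frac{\theta_i}2+\frac{1-\theta_i}p .
\]
For large $p$ we have $\sum1/q_i\le1$. By H\"older's inequality the monomial is bounded by
\begin{equation}\label{GN}
C\|v\|_{H^{N-1}}^{\Theta}\|v\|_{L^p}^{r-\Theta}.
\end{equation}
Since $\Theta<2$, it is absorbed by the leading term.
\end{proof}

\section{Compactness in an arbitrary conformal class}\label{sec:gen}

\subsection{A lower bound from the first eigenvalue}
A bound in $H^s$ just fails to make $a$ Lipschitz, so it allows long cusps of finite area. The first eigenvalue excludes them.

\begin{proposition}\label{lower}
Let $\Sigma_1$ be a component of $\Sigma$. Suppose that
\[
\mu(\Sigma)\le C_0,\qquad \sigma_1(g_u)\ge1/C_0,\qquad \|a\|_{H^s(\Sigma_1)}\le C_0 .
\]
Then $a\ge c$ on $\Sigma_1$, where $c>0$ depends only on $(M,g)$ and $C_0$. If $M$ is a Euclidean domain bounded by spheres, one $c$ serves for all M\"obius images of $M$ that lie in the unit ball and have $\Sigma_1$ equal to the unit sphere.
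\end{proposition}

\begin{proof}
Let $p=2d/(d-1)$ and $q=2n/(n-2)$, so that $d\mu=u^pdS$. We use the estimate
\begin{equation}\label{poisson}
\|\mathcal Hf\|_{L^q(M)}\le C\|f\|_{L^p(\Sigma)} .
\end{equation}
It is dual to $\|\partial_\nu w\|_{L^{p'}}\le C\|w\|_{W^{2,q'}}\le C\|\Delta w\|_{L^{q'}}$ for $w|_\Sigma=0$. Both norms in \eqref{poisson} are invariant under Kelvin transforms, so the constant is the same for all M\"obius images.

Let $a|_{\Sigma_1}$ attain its minimum $e^{-T_*}$ at $x_0$; we may assume $T_*$ is large. Let $B_T$ be the open ball of radius $e^{-T}$ about $x_0$, and put $m(T)=\mu(B_T\cap\Sigma)$. Bounded sets of $H^{d/2+1}$ have modulus of continuity $Cr|\log r|$. Hence $a\le CT_*e^{-T_*}$ on $B_{T_*}\cap\Sigma_1$, and
\begin{equation}\label{mlow}
m(T_*)\ge cT_*^{-d}.
\end{equation}

We next bound $m(T)$ from above for large $T$. Write $u=u'+u''$ with $u'=\mathcal H(u1_{B_T})$. By \eqref{poisson}, $\|u'\|_{L^q}\le Cm(T)^{1/p}$ and $\|u''\|_{L^q}\le C$. The harmonic function $u''\ge0$ vanishes on $\Sigma\cap B_T$, so the local maximum principle gives $u''\le Ce^{nT/q}$ on $B_{2T}$. In the Euclidean case this is the mean value inequality for the subharmonic extension of $u''$ by zero, so it too is uniform. Therefore
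\[
\|u\|_{L^q(B_{2T})}\le C\big(m(T)^{1/p}+e^{-nT/q}\big).
\]

Let $f$ equal $1$ on $B_{3T}$, vanish outside $B_{2T}$, and be affine in $\log\operatorname{dist}(\cdot,x_0)$ in between. Then $\|\nabla f\|_{L^n}^n\le CT^{-d}$. Since $a\le C$ on $\Sigma_1$, we have $\mu(\Sigma\setminus B_{2T})\ge c$. With $\bar f$ the $\mu$-mean of $f$, it follows that
\[
c\,m(3T)\le\sigma_1\int_\Sigma(f-\bar f)^2d\mu\le\int_Mu^2|\nabla f|^2\le\|u\|_{L^q(B_{2T})}^2\|\nabla f\|_{L^n}^2 .
\]
Thus
\[
m(3T)\le CT^{-2d/n}\big(m(T)^{(d-1)/d}+e^{-2nT/q}\big).
\]
A bound $m(T)\le CT^{-\alpha}$ therefore improves to one with exponent $2d/n+\alpha(d-1)/d$. Starting from $\alpha=0$, these exponents increase to $2d^2/(d+1)>d$. After finitely many steps we get $m(T)\le CT^{-\alpha}$ with $\alpha>d$. Comparison with \eqref{mlow} bounds $T_*$.
\end{proof}

\subsection{Proofs of Theorems \ref{general}, \ref{three} and \ref{potential}}

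\begin{proof}[Proof of Theorem \ref{general}]
Take $P=\Lambda$, with $a,h$ as in \eqref{conj}. By hypothesis $a\le C$. Also $\|u\|_{L^2(\Sigma)}\le C$, because $V$ is fixed. Hence
\[
\Big|\int ah\varrho\,dS\Big|=\Big|\int u\,\Lambda(\varrho a^{2+\beta})\,dS\Big|\le C(1+\|a\|_{H^1}).
\]
Since $Z_2$ is fixed, \eqref{Z2} and \eqref{garding} bound $a$ in $H^s$. Proposition \ref{lower} then gives $a\asymp1$.

Consequently $u=a^{-\beta}$ is bounded in $H^s(\Sigma)$. So $v=(da,a^{1+\beta}\Lambda u)$ is bounded in $H^{d/2}$, and hence in every $L^p$ with $p<\infty$. By Corollary \ref{boot}, $a$ is bounded in every Sobolev space. Elliptic estimates bound $u$ in every $C^k(M)$, and the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

The other two proofs also use $c_2$. This coefficient is local since $d\ge2$, and it is a sum of monomials of weight at most two. The term $h^2$ comes from expanding $e^{-t(|\xi|-h)}$, so
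\begin{equation}\label{c2}
c_2(\Lambda-h)=c_2(\Lambda)+\int_\Sigma(\kappa h^2+\chi h)\,dS
\end{equation}
with a constant $\kappa>0$ and a fixed $\chi\in C^\infty(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{potential}]
Take $a=1$ and $h=-W$. By \eqref{c2}, $h$ is bounded in $L^2$. The polynomial $Z_4(1,h)$ has no quartic part. Its cubic part is $-4\int h^3\varrho\,dS$, which is bounded by $C\|h\|_{L^\infty}\le C\|h\|_{H^s}$. The remaining terms of $\mathcal R_4(1,h)$ are bounded by $C(1+\|h\|_{H^s})(1+\|h\|_{H^{s-1}})$.

Proposition \ref{lead} and interpolation now bound $h$ in $H^s\subset L^\infty$, and Corollary \ref{boot} bounds it in every Sobolev space. The isospectral set is closed by the min--max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Here $d=s=2$ and $a=u^{-2}$. Write $a\Lambda-h=a(\Lambda-W)$ with $W=\Lambda u/u$, and put $A_\tau=a^\tau(\Lambda-W)$. Then
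\[
\partial_\tau\Tr e^{-tA_\tau}=t\,\partial_t\Tr\big((\log a)e^{-tA_\tau}\big).
\]
The last trace has no term $t^0\log t$, since multiplication operators have zero residue. So the constant term $c_2(A_\tau)$ does not depend on $\tau$, and \eqref{c2} bounds $W$ in $L^2$. As $ah=a^2W$, \eqref{Z2} and \eqref{garding} give
\[
\|a\|_{H^2}\le C(1+\max a).
\]

By Theorem \ref{general}, it suffices to exclude a sequence with $\max a\to\infty$. Along a subsequence, $a/\max a$ converges uniformly to a nonzero function. On some nonempty open set $O\subset\Sigma$ we then have $u\to0$ uniformly and $\Lambda u=Wu\to0$ in $L^2(O)$.

Moreover $\int_\Sigma u^4=V$ and $\int_M|\nabla u|^2=\int_\Sigma Wu^2\le C$. Any weak $H^1(M)$ limit of $u$ is a nonnegative harmonic function with zero Cauchy data on $O$, and it vanishes by Hopf's lemma. Hence $u\to0$ in $L^2(\Sigma)$.

The sharp trace inequality of Li and Zhu \cite{LZ} states that
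\[
\sqrt\pi\,\|u\|_{L^4(\Sigma)}^2\le\int_M|\nabla u|^2+C\|u\|_{L^2(\Sigma)}^2 .
\]
The mean curvature of $g_u$ is $u^{-3}(2\Lambda u+H_gu)$. Its integral with respect to $\mu$ is therefore
\[
2\int_M|\nabla u|^2+\int_\Sigma H_gu^2\ge\sqrt{4\pi V}-o(1).
\]
This integral is constant on the family, so the hypothesis is contradicted.
\end{proof}

\section{Steklov spectral analysis on round spheres}\label{sec:sph}

Let $\B$ be the unit ball and $S=\partial\B$. From now on $P=\Lambda_\B+\beta$. It acts as $l+\beta$ on spherical harmonics of degree $l$, so $P^2=-\Delta_S+\beta^2$.

Let $\psi$ be a M\"obius transformation of $\B$ and $z=\psi^{-1}(0)$. On $S$ we have
\begin{equation}\label{cov}
|\psi'(x)|=\frac{1-|z|^2}{|x-z|^2},\qquad P\big(|\psi'|^\beta f\circ\psi\big)=|\psi'|^{\beta+1}(Pf)\circ\psi ,
\end{equation}
the second identity coming from the Kelvin transform. Thus $aP-h$ is conjugate to $a_\psi P-h\circ\psi^{-1}$, where $a_\psi=(a|\psi'|)\circ\psi^{-1}$.

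\subsection{The residues}

\begin{lemma}\label{sphere}
We have $\Res(f_1P\cdots f_kP)=0$ for odd $k$. If $f=\sum_lf_{(l)}$ is the expansion in spherical harmonics, then
\[
\eps Q(f,f)=|\kappa_{11}|\sum_{l\ge2}(l-1)l(l+1)\cdots(l+d)\,\|f_{(l)}\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
In stereographic coordinates, $P=\omega^{-\beta-1}|D|\omega^\beta$ with $\omega=2/(1+|x|^2)$. By a partition of unity and locality of the residue density, we may assume that the functions are supported in such a chart. Then
\[
\Res(f_1P\cdots f_kP)=\Res\big(f_1\omega^{-1}|D|\cdots f_k\omega^{-1}|D|\big).
\]
Lemma \ref{flat} gives the first assertion, and also $Q(f_1,f_2)=\kappa_{11}\int\omega^{-1}f_1(-\Delta)^s(\omega^{-1}f_2)\,dx$. Now apply Branson's formula (see \cite{Gr}):
\[
(-\Delta)^s(\omega^{-1}f)=\omega^{d+1}\prod_{j=1}^s\Big(-\Delta_S+\big(\tfrac d2+j-1\big)\big(\tfrac d2-j\big)\Big)f .
\]
In degree $l$ the $j$-th factor equals $(l+\frac d2+j-1)(l+\frac d2-j)$, and the formula follows.
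\end{proof}

In particular, on the sphere,
\begin{equation}\label{Z4}
\begin{gathered}
Z_1(a,h)=0,\qquad Z_2(a,h)=Q(a,a),\\
Z_4(a,h)=Z_4(a,0)+2Q(ah,ah)+4Q(ah^2,a-1).
\end{gathered}
\end{equation}
The first harmonics lie in the kernel of $Q$. We remove them by the analogue of Edward's normalization \cite{Ed}.

\begin{lemma}\label{norm}
For every smooth $a>0$ there is a $\psi$ such that $a_\psi$ has no component of degree one.
\end{lemma}

\begin{proof}
The integral $\int a_\psi=\int a|\psi'|^{d+1}$ depends only on $z$, and it tends to infinity as $|z|\to1$. Choose $\psi$ minimizing it. The same function of $z$, formed with $a_\psi$ in place of $a$, is then minimal at $z=0$. Its gradient there is $2(d+1)\int a_\psi(x)\,x\,dS$.
\end{proof}

\begin{lemma}\label{four}
Consider a sequence of pairs with $a\ge c$ and $\|a\|_{H^s}+\|h\|_{L^1}\le C$. Then
\[
\eps Z_4(a,h)\ge c\|h\|_{H^s}^2-C .
\]
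If moreover $a\to1$ in $H^s$, then $\liminf\eps Z_4(a,h)\ge0$.
\end{lemma}

\begin{proof}
We treat the terms of \eqref{Z4} separately. Corollary \ref{boot} gives
\[
\eps Z_4(a,0)\ge c\|da\|_{H^s}^2-C .
\]
Suppose $a\to1$ in $H^s$. On any subsequence with $\eps Z_4(a,0)\le0$, the form $da$ is bounded in $H^s$. It tends to zero weakly in $H^s$ and strongly in each $L^p$, $p<\infty$. The monomials of $\mathcal R_4(a,0)$ with $r\ge2$ tend to zero by \eqref{GN}, and those with $r=1$ do so by weak convergence. Hence $\mathcal R_4(a,0)\to\eps\Res P^4=0$. This proves $\liminf\eps Z_4(a,0)\ge0$.

Put $Y=\|h\|_{H^s}\asymp\|ah\|_{H^s}$. By Lemma \ref{sphere} and \eqref{garding},
\[
\eps Q(ah,ah)\ge\max(0,cY^2-C).
\]
Interpolation with $L^1$ gives $\|h\|_{L^\infty}\le CY^\theta$ for some $\theta<1$. Therefore
\[
|Q(ah^2,a-1)|\le C\|a-1\|_{H^s}\|h\|_{L^\infty}Y\le C\|a-1\|_{H^s}Y^{1+\theta}.
\]
Both assertions follow.
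\end{proof}

\subsection{The zeta value at $-1$}
Put $E(A)=-c_{d+1}(A)$. If $A$ is positive and $\Res A=0$, this is $\zeta_A(-1)$. By Duhamel's formula,
\begin{equation}\label{add}
E(A+R)=E(A)+\Tr R\qquad\text{for smoothing }R .
\end{equation}
On $S$ we write $E(a,h)=E(aP-h)$. Since $Z_1=0$, \eqref{heat} shows that $E(Ka,Kh)=KE(a,h)$ for constants $K>0$.

\begin{lemma}\label{Elocal}
There is a constant $\kappa>0$ such that
\[
E(a,h)=-\kappa\int_Sh^{d+1}a^{-d}\,dS+E'(a,h).
\]
Here $E'$ is a finite sum of monomials of weight at most $d+1$, of degree at most $d$ in $h$, and with all $|\gamma_i|\le d/2$. Moreover, $E(1,-\beta)>0$.
\end{lemma}

\begin{proof}
Add a finite-rank smoothing operator to $A=aP-h$ to obtain a positive operator $A'$. For every classical operator $B$, the trace defect formula (see \cite{PaS}) states that the finite parts at $z=0$ satisfy
\[
\fp\Tr(BA'^{-z})-\fp\Tr(BP^{-z})=-\Res\big(B(\log A'-\log P)\big).
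\]
Taking $B=A'$ and using \eqref{add}, we get
\[
E(A)=\fp\Tr(AP^{-z})-\Res\big(A(\log A'-\log P)\big).
\]
By rotation invariance, the first term is a linear combination of $\int a$ and $\int h$.

In the second term, $\log A'-\log P=\log a+J$ with $J$ of order $-1$. We have $\Res(A\log a)=0$ by Lemma \ref{sphere}. By the resolvent construction of the logarithm, the symbol of $J$ in degree $-k$ is a sum of products $a^j\prod\partial^{\gamma_i}v_i$ of weight at most $k$, with coefficients independent of $a$ and $h$. So $E$ is a sum of monomials of weight at most $d+1$, and Lemma \ref{ibp} applies with $N=s$.

A term of degree $d+1$ in $h$ has no derivatives and involves only the principal symbol of $P$. By homogeneity, these terms add up to a constant multiple of $\int h^{d+1}a^{-d}$. For constant $h$ we have $\Tr e^{-t(P-h)}=e^{th}(2t^{-d}+\cdots)$, so the constant is negative.

Finally, $P+\beta$ has eigenvalues $l+d-1$, and
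\[
\Tr e^{-t(P+\beta)}=\frac{e^t+1}{(e^t-1)^d}.
\]
Express the coefficient of $t$ by Cauchy's formula and move the contour to the lines $\operatorname{Im}t=\pm\pi$. Since $d$ is even, this gives
\[
E(1,-\beta)=2\int_{\R}\frac{x(e^x-1)}{(e^x+1)^d(x^2+\pi^2)^2}\,dx>0 .\qedhere
\]
\end{proof}

Put $q_j=(d+1)/(j+1)$. If $a\asymp1$, H\"older's inequality bounds each monomial of $E$ by
\begin{equation}\label{holder}
C\prod_i\|\partial^{\gamma_i}v_i\|_{L^{q_{|\gamma_i|}}}.
\end{equation}
We have $H^{d/2}\subset W^{j,q_j}$ for $j\le d/2$. Hence $E$ is continuous on $\{a\in H^s:a>0\}\times H^{d/2}$.

\section{The $C^\infty$-compactness for domains bounded by spheres}\label{sec:main}

\subsection{Decomposition of the DtN operator}
Let $\Sigma_1,\dots,\Sigma_b$ be the boundary spheres of $\Omega$. Fix M\"obius maps $T_i$ with $T_i\Sigma_i=S$ and $T_i\Omega\subset\overline\B$. A harmonic function $w$ on $\Omega$ has Kelvin transforms $w_i$ on $T_i\Omega$, defined by $w=|T_i'|^\beta w_i\circ T_i$. We record its boundary values as the function $f=(w_i|_S)_i$ on a disjoint union $X=S_1\sqcup\dots\sqcup S_b$ of unit spheres. Then $(\partial_\nu+\beta)w_i=(Pf+Rf)|_{S_i}$, where $P$ acts on each sphere separately and
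\begin{equation}\label{R}
(Rf)|_{S_i}=\partial_\nu\big(w_i-\mathcal H_\B(f|_{S_i})\big).
\end{equation}

The function in parentheses is harmonic near $S$ and vanishes on $S$. So $R$ is smoothing, and \eqref{R} extends to $f\in L^1(X)$. The diagonal blocks of $R$ are nonnegative. Indeed, if $f$ is supported on $S_i$, extend $w_i$ by zero into the holes and apply the Dirichlet principle in $\B$. This is the comparison used for surfaces in \cite{JW2}.

We now view the boundary values of $u$, and $a=u^{-1/\beta}$, as functions on $X$. As in \eqref{conj}, $\Lambda_{g_u}$ is conjugate to $a(P+R)-h$, where now
\[
h=h^0+\eta,\qquad h^0=a^{1+\beta}Pu,\qquad\eta=a^{1+\beta}Ru .
\]
The function $h$ is $\beta$ times the mean curvature of $g_u$. Use the index $i$ for restriction to $S_i$. Since $\Tr(aR)\ge0$, \eqref{add} gives
\begin{equation}\label{split}
\Res\Lambda_{g_u}^m=\sum_iZ_m(a_i,h_i),\qquad E(\Lambda_{g_u})\ge\sum_iE(a_i,h_i).
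\end{equation}

\subsection{Proof of Theorem \ref{main}}
Take an isospectral sequence. We suppress its index and pass to subsequences freely. By Theorem \ref{general}, it suffices to bound $a$ from above, after a M\"obius transformation if $b=1$.

\medskip\noindent\emph{Step 1: normalization of each sphere.}
Choose $\psi_i$ for $a_i$ by Lemma \ref{norm}, and let $K_i$ be the mean value of $(a_i)_{\psi_i}$. Put $\varphi_i=\psi_i^{-1}$ and
\[
\ta_i=(a_i)_{\psi_i}/K_i,\qquad \tih_i=(h_i\circ\varphi_i)/K_i .
\]
Define $\tih_i^0$ and $\te_i$ in the same way as $\tih_i$. Then
\[
Z_m(a_i,h_i)=K_i^mZ_m(\ta_i,\tih_i),\qquad E(a_i,h_i)=K_iE(\ta_i,\tih_i).
\]

The numbers $\eps Z_2(a_i,h_i)$ are nonnegative and have a fixed sum. Lemma \ref{sphere} thus gives $\|\ta_i-1\|_{H^s}\le C/K_i$. Since $V$ is fixed, Jensen's inequality gives $K_i\ge c$. If $K_i$ is large, then $\ta_i\ge1/2$. Otherwise Proposition \ref{lower}, applied to $\psi_iT_i\Omega$, bounds $\ta_i$ from below. Hence
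\begin{equation}\label{step1}
\ta_i\asymp1,\qquad\|\ta_i-1\|_{H^s}\le C/K_i\le C,\qquad V\asymp\sum_iK_i^{-d}.
\end{equation}
If $b=1$, then $K_1\asymp1$, so $(a_1)_{\psi_1}\le C$ and the proof is complete.

Assume from now on that $b\ge2$. By \eqref{cov}, $\tih_i^0=\ta_i^{1+\beta}P\ta_i^{-\beta}$. Thus $\tih_i^0$ is bounded in $H^{d/2}$.

\medskip\noindent\emph{Step 2: the interaction term.}
Let $z_i=\psi_i^{-1}(0)$, and put
\[
\Gamma_i=\frac1{1-|z_i|},\qquad\lambda_i=K_i\Gamma_i,\qquad\lambda=\min_i\lambda_i,\qquad L_i=(\lambda_i/\lambda)^\beta .
\]
Then $\lambda\ge c$ and $L_i\ge1$. By \eqref{cov},
\begin{equation}\label{afixed}
a_i(x)=\lambda_i\,\frac{\ta_i(\psi_i(x))}{1+|z_i|}\,|x-z_i|^2\asymp\lambda_i|x-z_i|^2 .
\end{equation}
We must therefore show that $\lambda$ and all $L_i$ are bounded.

We may assume that $z_i$ converges in $\overline\B$, that $K_i$ and $L_i$ have finite or infinite limits, and that $\ta_i$ converges uniformly. We may also assume that $\psi_i$ converges to a M\"obius map or, when $|z_i|\to1$, to a constant away from $\lim z_i$.

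Put $U=\lambda^\beta u$. On $S_i$ we have $U\asymp L_i^{-1}|x-z_i|^{1-d}$. So $U$ is bounded in some $L^r(X)$ with $r>1$, and it converges almost everywhere. Hence $U\to G$ in $L^1(X)$, with $G\ge0$ and $G\not\equiv0$, and
\[
F:=RU\to RG\quad\text{in }C^\infty(X).
\]

Let $\rho_i(y)=\Gamma_i|y-\psi_i(0)|\ge1$. Then $|\varphi_i'|=(1+|z_i|)\Gamma_i\rho_i^{-2}$ and $a_i\circ\varphi_i=K_i\ta_i|\varphi_i'|$. Therefore
\begin{equation}\label{eta}
\te_i=(1+|z_i|)^{1+\beta}L_i\Gamma_i\,\ta_i^{1+\beta}\rho_i^{-d-1}\,F\circ\varphi_i .
\end{equation}
Let $\delta_i=\|F\|_{C^d(S_i)}$, which is bounded. For $j\le d/2$, the $j$-th derivatives of $\rho_i^{-d-1}F\circ\varphi_i$ are at most $C\delta_i\Gamma_i^j\rho_i^{-d-1}$. Also $\|\rho_i^{-d-1}\|_{L^q}\le C\Gamma_i^{-d/q}$ for $1\le q\le\infty$, and $\nabla^k\ta_i^{1+\beta}$ is bounded in $L^{d/k}$ for $k\le d/2$. The Leibniz rule and H\"older's inequality give
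\begin{equation}\label{etabound}
\|\te_i\|_{W^{j,q}}\le CL_i\delta_i\,\Gamma_i^{1+j-d/q}\qquad(0\le j\le d/2,\ q\ge1,\ jq\le d).
\end{equation}

For $q=q_j$ the exponent of $\Gamma_i$ is $(j+1)/(d+1)$. In a monomial of weight at most $d+1$, these exponents add up to at most one. Substituting $\tih_i=\tih_i^0+\te_i$ into Lemma \ref{Elocal} and using \eqref{holder}, we obtain
\begin{equation}\label{Ebound}
\begin{gathered}
\Big|E(a_i,h_i)+\kappa K_i\int_S\te_i^{\,d+1}\ta_i^{-d}\Big|\le CK_i+C\lambda_i\sum_{k=1}^d(L_i\delta_i)^k,\\
K_i\int_S|\te_i|^{d+1}\le C\lambda_i(L_i\delta_i)^{d+1}.
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: the $L_i$ are bounded.}
If $L_i$ is bounded, \eqref{Ebound} gives $|E(a_i,h_i)|\le C\lambda$.

If $L_i\to\infty$, then $G=0$ on $S_i$. By \eqref{R} and Hopf's lemma, $RG<0$ on $S_i$, so eventually $F\le-c$ there. Now \eqref{eta} gives $-\int\te_i^{\,d+1}\ta_i^{-d}\ge cL_i^{d+1}\Gamma_i$, and hence
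\[
E(a_i,h_i)\ge\lambda_i\big(cL_i^{d+1}-CL_i^d\big).
\]
If this case occurred for some $i$, then $\sum_iE(a_i,h_i)\to\infty$, contradicting \eqref{split}. Thus $\lambda_i\asymp\lambda$ for all $i$.

\medskip\noindent\emph{Step 4: if $\lambda\to\infty$, the limit is flat.}
Suppose $\lambda\to\infty$. By \eqref{step1}, some $K_i$ is bounded, say $K_1$. Then $\Gamma_1\asymp\lambda$, and $z_1$ tends to a point $x_*\in S$.

By \eqref{etabound}, each $\tih_i$ is bounded in $H^{s-2}=H^{d/2-1}$, so Lemma \ref{four} applies. It gives $\eps Z_4(a_i,h_i)\ge-C$ if $K_i$ is bounded, and $\eps Z_4(a_i,h_i)\ge-o(K_i^4)$ if $K_i\to\infty$. These numbers have a fixed sum, and $K_i\le C\lambda$. Applying the lemma once more on $S_1$ gives
\[
\|\tih_1\|_{H^s}=o(\lambda^2).
\]
Interpolating with $H^{s-2}$, we get $\|\tih_1\|_{H^{s-3/2}}=o(\lambda^{1/2})$. Since $H^{s-3/2}\subset L^{2d}$ and $\tih^0_1$ is bounded in $L^{2d}$, it follows that $\int|\te_1|^{2d}=o(\lambda^d)$.

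On the other hand, changing variables and using \eqref{afixed},
\[
\int_S|\te_1|^{2d}\asymp\int_{S_1}|\eta|^{2d}a^{-d}=\lambda^{-2d\beta}\int_{S_1}a^{d^2}|F|^{2d}\asymp\lambda^d\int_{S_1}|x-z_1|^{2d^2}|F|^{2d}.
\]
Therefore $RG=0$ on $S_1$.

By \eqref{afixed} and the convergence of $\psi_1$ to a constant, $G=\alpha|x-x_*|^{2-n}$ on $S_1$ for some $\alpha>0$. The same formula gives its Poisson extension to $\B$. Let $w$ be the harmonic function on $\Omega$ with boundary data $G$. By \eqref{R}, the difference $w_1-\alpha|x-x_*|^{2-n}$ has zero Cauchy data on $S$, so it vanishes on $T_1\Omega$. Inversion at $x_*$ now identifies the metric $w^{2/\beta}|dx|^2$ with a Euclidean half-space from which $b-1$ round balls have been removed.

\medskip\noindent\emph{Step 5: the holes are detected by $E$.}
Let $i\ge2$. By Step 4, $G$ is bounded on $S_i$. Since $L_i$ is bounded, \eqref{afixed} then forces $\lim z_i$ to lie in the open ball. Hence $K_i\asymp\lambda\to\infty$ and $\ta_i\to1$ in $H^s$.

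It follows that $U\to G$ in $H^s(S_i)$ and $(P+R)U\to(P+R)G$ in $H^{d/2}(S_i)$. So $\tih_i$ converges in $H^{d/2}$ to $\beta$ times the mean curvature of $\Sigma_i$ in the limit metric, scaled so that $\Sigma_i$ has radius one. In that metric $\Sigma_i$ bounds a round hole in flat space, and its mean curvature is $-1$. Thus $\tih_i\to-\beta$, and Lemma \ref{Elocal} gives
\[
E(a_i,h_i)=K_i\big(E(1,-\beta)+o(1)\big)\ge c\lambda\qquad(i\ge2).
\]

On $S_1$ we have $K_1\le C$ and $\delta_1\to0$, so \eqref{Ebound} gives $E(a_1,h_1)=o(\lambda)$. Since $b\ge2$, the sum $\sum_iE(a_i,h_i)$ tends to infinity. This contradicts \eqref{split}.

Hence $\lambda$ is bounded. By Step 3 and \eqref{afixed}, so is $a$, and Theorem \ref{general} completes the proof. \qed

\end{document}
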